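\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\mathbf{cr}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[An elementary proof of strong polynomiality for mixed Hurwitz numbers]{An elementary proof of strong piecewise polynomiality and wall-crossing for triply mixed double Hurwitz numbers}
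\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hahn, Kramer, and Lewanski that mixed simple/monotone/strictly monotone double Hurwitz numbers are strongly piecewise polynomial. Inside a chamber, only single cycles contribute to Frobenius' determinantal formula, and the sum over characters becomes a geometric series. The theorem then follows from homogeneity and integrality, without commutation algorithms or Ehrhart theory. Both degree bounds turn out to be attained in every chamber. The same expansion yields the explicit formulae and the wall-crossing formulae.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A double Hurwitz number counts genus $g$ covers of $\mathbb{P}^1$ whose profiles over $0$ and $\infty$ are given partitions $\mu$ and $\nu$, of lengths $m$ and $n$, and which have $b=2g-2+m+n$ further simple branch points. In terms of monodromy, it counts sequences of $b$ transpositions leading from cycle type $\mu$ to cycle type $\nu$. This paper is about the dependence of such counts on the parts of $\mu$ and $\nu$.

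\subsubsection*{Double simple Hurwitz numbers}
Goulden, Jackson, and Vakil \cite{GJV} showed that the dependence is piecewise polynomial, and conjectured a strong form which also bounds the degrees of the monomials from below. The walls, and the jumps across them, were found in \cite{SSV,CJM}. Johnson \cite{Joh} proved the conjecture by an algorithm which commutes operators in Okounkov's semi-infinite wedge expression \cite{Oko}. Shadrin, Spitz, and Zvonkine \cite{SSZ} extended his method to completed cycles.

\subsubsection*{Monotone and strictly monotone Hurwitz numbers}
If the larger entries of the transpositions are required to increase weakly, one obtains the coefficients of the HCIZ integral \cite{GGN14}. If they are required to increase strictly, one obtains a count of Grothendieck dessins d'enfant, see \cite{ALS}.

\subsubsection*{Mixed cases}
Goulden, Guay-Paquet, and Novak \cite{GGN16} proved piecewise polynomiality in the mixed simple/monotone case. Their argument, which applies to any symmetric function of contents, is a reduction to the theorem of \cite{SSZ}. Hahn, Kramer, and Lewanski \cite{HKL} mixed all three conditions, and obtained explicit formulae, strong piecewise polynomiality, and wall-crossing formulae. They combine the operators of \cite{ALS}, the conjugation formulae of \cite{KLS}, and Johnson's algorithm. A different route to polynomiality and wall-crossing passes through tropical covers and Ehrhart theory \cite{Hah,HL,HOW}.

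\subsection{Results}
We reprove the main theorem of \cite{HKL} (Theorem 4.4 there, Theorem~\ref{thm:main} here): on each chamber, the triply mixed Hurwitz numbers are given by a polynomial of degree $4g-3+m+n$, whose lowest degree is controlled by the number of unconstrained transpositions. We determine both extreme degrees exactly.

The inputs are Frobenius' character formula, Jucys' theorem, and the Riemann--Hurwitz formula. The proof has three steps.
\begin{enumerate}
\item Inside a chamber, each permutation that contributes to Frobenius' determinant is a single cycle. Summing over the position of this cycle gives a closed formula, whose numerator is a signed sum of exponentials of bilinear forms.
\item Bilinearity turns the inequality $g\geq0$ into the lower bound on the degree, and it gives the upper bound as well.
\item The polynomial so obtained is divisible by $\prod\mu_i\prod\nu_j$, because its \emph{values} are divisible by each part.
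\end{enumerate}
The first step takes the place of the commutation algorithm, and the other two make it unnecessary to factorise the numerator. The monotonicity conditions need no operators of their own. We then use the first step again to recover the explicit formulae and the wall-crossing formulae of \cite{HKL}. This is not needed for the main theorem.

Several ideas come from earlier work. For $m=1$ the character sum was evaluated directly in \cite{GJV}, and Johnson remarks in \cite{Joh} that a direct evaluation should be possible in general. Reading degree bounds from a generating series also follows \cite{Joh}. The passage to power sums is parallel to \cite{GGN16}, and Theorem~\ref{thm:power} is the analogue for contents of the polynomiality theorem in \cite{SSZ}. The closest relative of the first step is the formula of Wang and Yang \cite{WY}, who use Wick's theorem to write connected correlators as sums over cycles. Rooting a cycle at its maximum is the classical cycle lemma \cite{Spi}, and the alternating sum that results has the shape of Reineke's solution of the Harder--Narasimhan recursion \cite{Rei}.

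\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the definitions and the classical facts. The closed formula is derived in section~\ref{sec:formula}, and the main theorem in section~\ref{sec:poly}. Section~\ref{sec:wall} treats wall-crossing, and section~\ref{sec:tau} records the consequence for hypergeometric tau functions.

\section{Hurwitz numbers and characters}\label{sec:prelim}
Throughout, $\mu$ and $\nu$ are ordered partitions of $d$ with $m,n\geq1$ parts. We put $\Pi=\prod\mu_i\prod\nu_j$ and $\mf{z}_\nu=|\Aut\nu|\prod\nu_j$. The power sum, complete, and elementary symmetric polynomials are $\pp_k$, $\hh_k$, and $\ee_k$. We write $\pp_\kappa=\prod\pp_{\kappa_i}$, with $\pp_0=d$ in $d$ variables. Finally, $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $\mc{S}(z)=\varsigma(z)/z$.

\subsection{Triply mixed Hurwitz numbers}
\begin{definition}
Let $g,p,q,r\geq0$ be integers with $b=p+q+r=2g-2+m+n$. The \emph{triply mixed Hurwitz number} $h_{p,q,r;\mu,\nu}$ is $1/d!$ times the number of factorisations
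\[
\sigma_2\tau_b\cdots\tau_1\sigma_1=\mathrm{id}
\]
in $\mf{S}_d$ of the following kind. The permutations $\sigma_1$ and $\sigma_2$ have labelled cycles, of lengths $\mu_1,\dots,\mu_m$ and $\nu_1,\dots,\nu_n$. The $\tau_i$ are transpositions, whose larger entries increase weakly along $\tau_{p+1},\dots,\tau_{p+q}$ and strictly along $\tau_{p+q+1},\dots,\tau_b$.
\end{definition}
The simple, monotone, and strictly monotone numbers are the cases $p=b$, $q=b$, and $r=b$.

Let $S=[m]\sqcup[n]$ index all the parts. For $B\subset S$, let $\mu_B$ and $\nu_B$ be the sums of the parts of $\mu$ and of $\nu$ with index in $B$, and put $\eps(B)=\mu_B-\nu_B$.

\begin{definition}
Let $W\subset\R^{m+n}$ be the hyperplane $\eps(S)=0$. A \emph{chamber} is a connected component of the set of points of $W$ with positive coordinates at which
\begin{equation}\label{eq:generic}
\eps(B)\neq0\qquad\text{for all }\emptyset\neq B\subsetneq S.
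\end{equation}
\end{definition}
Polynomials in $(\mu,\nu)$ have rational coefficients and are regarded as functions on $W$. A chamber is an open cone in $W$, so a polynomial which vanishes at its lattice points is zero.

\subsection{Three classical facts}
Let $\chi^\lambda$ be the irreducible character indexed by $\lambda\vdash d$, and let $\ct^\lambda$ be the multiset of contents $j-i$ of the boxes $(i,j)$ of $\lambda$.

\subsubsection*{Jucys' theorem}
The elements $\mc{J}_k=\sum_{i<k}(i\;k)$, for $1\leq k\leq d$, commute. If $f$ is a symmetric polynomial, then $f(\mc{J})$ is central and acts in the representation $\lambda$ as $f(\ct^\lambda)$, see \cite{Juc}.

\subsubsection*{The Riemann--Hurwitz formula}
Suppose that $\sigma_2\tau_b\cdots\tau_1\sigma_1=\mathrm{id}$, where $\sigma_1$ and $\sigma_2$ have $m$ and $n$ cycles and the $\tau_i$ are transpositions. If the factors generate a transitive group, then $b=2g-2+m+n$ for an integer $g\geq0$.

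\subsubsection*{Frobenius' formula}
Let $V$ have an orthonormal basis of vectors $\underline{x}$, for $x\in\Z+\frac12$, and fix an integer $L\geq d$. In the ordinary exterior power $\bigwedge^LV$ put
\[
v_\lambda=\underline{\lambda_1-\tfrac12}\wedge\underline{\lambda_2-\tfrac32}\wedge\dots\wedge\underline{\lambda_L-L+\tfrac12},
\]
and let the shifts $\alpha_k\colon\underline{x}\mapsto\underline{x-k}$ act by the Leibniz rule. Then $\alpha_k$ is adjoint to $\alpha_{-k}$, and
\begin{equation}\label{eq:frobenius}
\alpha_{-\nu_1}\cdots\alpha_{-\nu_n}v_\emptyset=\sum_{\lambda\vdash d}\chi^\lambda_\nu\,v_\lambda .
\end{equation}
This is the identity $\pp_\nu=\sum\chi^\lambda_\nu s_\lambda$ of \cite[I.7]{Mac}, with $\underline{x_1}\wedge\dots\wedge\underline{x_L}$ standing for the alternant $\det(t_i^{x_j})$ and $\alpha_{-k}$ for multiplication by $\pp_k(t)$.

\subsection{The character sum}
For any function $f$ on multisets of $d$ integers, define
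\[
N_f(\mu,\nu)=\sum_{\lambda\vdash d}\chi^\lambda_\mu\chi^\lambda_\nu\,f(\ct^\lambda).
\]
Let $f$ be a symmetric polynomial, and let $C_\nu$ be the sum of all permutations of type $\nu$. The central element $\mf{z}_\nu C_\nu f(\mc{J})$ acts in the representation $\lambda$ as $d!\,\chi^\lambda_\nu f(\ct^\lambda)/\dim\lambda$. The coefficient of the identity is the functional $\frac1{d!}\sum_\lambda(\dim\lambda)\chi^\lambda$. Hence, for any fixed $\sigma_1$ of type $\mu$,
\begin{equation}\label{eq:count}
N_f(\mu,\nu)=\mf{z}_\nu\cdot[\mathrm{id}]\,C_\nu f(\mc{J})\,\sigma_1 .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $f$ be a symmetric polynomial.
\begin{enumerate}
\item[(a)] If $f=\pp_1^p\hh_q\ee_r$, then $h_{p,q,r;\mu,\nu}=N_f/\Pi$.
\item[(b)] If $f$ has integer coefficients, then $N_f$ is an integer divisible by every part of $\mu$ and of $\nu$.
\item[(c)] If $f$ is homogeneous and $(\mu,\nu)$ lies in a chamber, then $N_f=0$ unless $\deg f=2g-2+m+n$ for an integer $g\geq0$.
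\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq:count}. In (a), $f(\mc{J})$ is the sum of the admissible products $\tau_b\cdots\tau_1$. There are $d!/\prod\mu_i$ labelled choices of $\sigma_1$, and each $\sigma_2$ has $\mf{z}_\nu/\prod\nu_j$ labellings. In (b), $\mf{z}_\nu$ divides $N_f$, and so does $\mf{z}_\mu$ by symmetry. In (c), the cycles of $\sigma_1$ and $\sigma_2$ in one orbit of a factorisation form a set $B$ with $\eps(B)=0$. By \eqref{eq:generic} the factorisation is transitive, so the Riemann--Hurwitz formula applies.
\end{proof}

\begin{remark}
Monotonicity may also be imposed on the smaller entries, as in \cite[Definition 2.5]{HKL}. This conjugates the central element $f(\mc{J})$ by $i\mapsto d+1-i$, so the numbers do not change.
\end{remark}

\section{A closed formula inside a chamber}\label{sec:formula}
Fix a chamber $\mf{c}$ and a lattice point $(\mu,\nu)\in\mf{c}$.

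\begin{definition}
A \emph{composition} of a non-empty set $T\subset S$ is a sequence $F=(B_1,\dots,B_k)$ of disjoint non-empty sets with union $T$. Its \emph{prefixes} are the sets $F_a=B_1\cup\dots\cup B_a$, with $F_0=\emptyset$, and its sign is $\sgn F=(-1)^{k-1}$. It is \emph{positive} if $\eps(F_a)>0$ for $0<a<k$. The set $\mc{P}^{\mf{c}}(T)$ of positive compositions of $T$ depends only on the chamber.
\end{definition}

Let $\Omega=\{-\frac12,-\frac32,\dots,\frac12-L\}$ index the factors of $v_\emptyset$. To a map $\phi\colon S\to\Omega$ we attach the function $\pi_\phi(x)=x-\eps(\phi^{-1}(x))$ on $\Omega$.

\begin{lemma}\label{lem:cycle}
The maps $\phi$ for which $\pi_\phi$ permutes $\Omega$ correspond bijectively to the pairs $(F,x)$ such that $F=(B_1,\dots,B_k)\in\mc{P}^{\mf{c}}(S)$ and the points $x_a=x-\eps(F_{a-1})$, for $1\leq a\leq k$, lie in $\Omega$. Here $\phi$ sends $B_a$ to $x_a$, and $\pi_\phi$ is the cycle $(x_1\,\cdots\,x_k)$, of sign $\sgn F$.
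\end{lemma}
\begin{proof}
For an orbit $O$ of $\pi_\phi$ we have $\eps(\phi^{-1}(O))=\sum_{x\in O}(x-\pi_\phi(x))=0$. By \eqref{eq:generic}, $\phi^{-1}(O)$ is empty or all of $S$. The points outside $\phi(S)$ are fixed, so $\phi(S)$ is a single orbit. List it in cyclic order as $x_1,\dots,x_k$, starting from its largest element $x$, and put $B_a=\phi^{-1}(x_a)$. Then $x_a=x-\eps(F_{a-1})$, and the maximality of $x$ says that $F$ is positive. Conversely, given $(F,x)$, the $x_a$ are distinct by \eqref{eq:generic}, so sending $B_a$ to $x_a$ produces the stated cycle.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\ell\geq1$. The series $\mc{N}(z)=\sum_{\kappa\in\Z_{\geq0}^\ell}N_{\pp_\kappa}(\mu,\nu)\prod_iz_i^{\kappa_i}/\kappa_i!$ is given on $\mf{c}$ by
\[
\mc{N}(z)=\frac{\Phi(\mu,\nu;z)}{\varsigma(z_1+\dots+z_\ell)\,\varsigma(z_1)\cdots\varsigma(z_\ell)},
\]
where
\[
\Phi(\mu,\nu;z)=\sum_{F\in\mc{P}^{\mf{c}}(S)}\sgn F\,\prod_{i=1}^\ell\Big(\sum_{a=1}^ke^{-z_i\eps(F_{a-1})}\big(e^{z_i\nu_{B_a}}-1\big)\Big).
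\]
\end{theorem}
\begin{proof}
For any $f$, put $D_fv_\lambda=f(\ct^\lambda)v_\lambda$. By \eqref{eq:frobenius},
\[
N_f=\big(v_\emptyset,\ \alpha_{\mu_1}\cdots\alpha_{\mu_m}D_f\,\alpha_{-\nu_1}\cdots\alpha_{-\nu_n}v_\emptyset\big).
\]
For half-integers $x\leq y$, let $\langle x,y\rangle$ be the set of integers between them. Unions of such sets are taken with multiplicity. The operators $\alpha_{-\nu_j}$ turn $v_\emptyset$ into a sum of wedges $\bigwedge_{x\in\Omega}\underline{y_x}$ with $y_x\geq x$. We claim that $D_f$ multiplies such a wedge by $f\big(\bigsqcup_x\langle x,y_x\rangle\big)$. This is trivial if the wedge is zero. Otherwise it is $\pm v_\lambda$ for some $\lambda$. An integer $c$ occurs in the union $\#\{x:y_x>c\}-\#\{x:x>c\}$ times, which is unchanged when the $y_x$ are permuted. Once they are sorted, the sets $\langle x,y_x\rangle$ are the contents of the rows of $\lambda$. This proves the claim.

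Now expand all the $\alpha$'s by the Leibniz rule, without discarding intermediate wedges that vanish. There is one term for each map $\phi\colon S\to\Omega$, which records the factor on which each operator acts. The factor $\underline{x}$ rises by $\nu_{\phi^{-1}(x)}$ and then falls to $\underline{\pi_\phi(x)}$. Therefore
\begin{equation}\label{eq:maps}
N_f=\sum_{\phi\,:\,\pi_\phi\text{ permutes }\Omega}\sgn(\pi_\phi)\;f\Big(\bigsqcup_{x\in\Omega}\big\langle x,x+\nu_{\phi^{-1}(x)}\big\rangle\Big).
\end{equation}

Take $f(C)=\prod_i\sum_{c\in C}e^{z_ic}$ with real $z_i>0$, so that $N_f=\mc{N}(z)$, and put $Z=z_1+\dots+z_\ell$. We have $\sum_{c\in\langle x,y\rangle}e^{zc}=(e^{zy}-e^{zx})/\varsigma(z)$. Hence the pair $(F,x)$ of Lemma~\ref{lem:cycle} contributes the $F$-th summand of $\Phi$, multiplied by $e^{Zx}/\prod\varsigma(z_i)$. Let $L\to\infty$. For each $F$, the point $x$ then runs through all negative half-integers, and $\sum_{x<0}e^{Zx}=1/\varsigma(Z)$. This proves the identity for $z_i>0$, and it extends by analyticity.
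\end{proof}

\section{Piecewise polynomiality}\label{sec:poly}
In this section $\mf{c}$ is a chamber, $g\geq0$, and $(g,m+n)\neq(0,2)$, so that $b=2g-2+m+n$ is positive. In the excluded case the Hurwitz number is $1/d$.

\subsection{Piecewise polynomiality for power sums}
\begin{theorem}\label{thm:power}
Let $\kappa$ be a partition of $b$ with $\ell$ parts. On $\mf{c}$, the function $N_{\pp_\kappa}/\Pi$ is a polynomial whose homogeneous components have degrees in $\{\ell-1,\ell+1,\dots,\ell-1+2g\}$.
\end{theorem}
\begin{proof}
\emph{Homogeneity.} The function $\Phi$ is a signed sum of exponentials of forms which are bilinear in $(\mu,\nu)$ and $z$. So $\Phi=\sum_s\Phi_s$, where the polynomial $\Phi_s$ is homogeneous of degree $s$ in $(\mu,\nu)$ and also of degree $s$ in $z$. Theorem~\ref{thm:formula} says that $\Phi=\Delta\,U\mc{N}$ at the lattice points of $\mf{c}$, where
\[
\Delta=(z_1+\dots+z_\ell)\,z_1\cdots z_\ell,\qquad U=\mc{S}(z_1+\dots+z_\ell)\,\mc{S}(z_1)\cdots\mc{S}(z_\ell).
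\]
By Lemma~\ref{lem:basic}(c), the power series $\mc{N}$ has no terms of degree below $m+n-2$. At these points, therefore, $\Phi_s$ is divisible by $\Delta$, and it vanishes for $s<s_0=m+n+\ell-1$. Both properties are linear conditions on the coefficients of $\Phi_s$ as a polynomial in $z$, so they hold identically on $W$. Thus $\Phi_s/\Delta$ is a polynomial, of degree $s$ in $(\mu,\nu)$ and $s-\ell-1$ in $z$, and
\begin{equation}\label{eq:graded}
\mc{N}=U^{-1}\sum_{s\geq s_0}\Phi_s/\Delta .
\end{equation}
The series $U^{-1}$ is even and does not involve $(\mu,\nu)$. Since $b+\ell+1=s_0+2g$, only the terms $s=s_0,s_0+2,\dots,s_0+2g$ contribute to the coefficient of $z^\kappa$. So $N_{\pp_\kappa}$ is given on $\mf{c}$ by a polynomial $Q$ with components in these degrees. It remains to show that $\Pi$ divides $Q$.

\emph{Integrality.} Let $y$ be one of the coordinates $\mu_i,\nu_j$, and let $K$ be a common denominator of the coefficients of $Q$. Take lattice points $w\in\mf{c}$ and $v\in W$ with $y(v)=0$. For all large integers $t$, the point $v+tw$ lies in $\mf{c}$ and has the part $t\,y(w)$. By Lemma~\ref{lem:basic}(b),
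\[
KQ(v)\equiv KQ(v+tw)\equiv0\pmod t .
\]
Hence $Q(v)=0$ for all such $v$, and $y$ divides $Q$. If $m+n\geq3$, no two coordinates are proportional on $W$, so $\Pi$ divides $Q$. If $m=n=1$, then $\Pi=d^2$ divides $Q$ because $s_0\geq2$.
\end{proof}

\subsection{Piecewise polynomiality in the triply mixed case}
\begin{theorem}[Strong piecewise polynomiality]\label{thm:main}
Let $p,q,r\geq0$ with $p+q+r=b$, and put $\ell_0=p+\min(q,1)+\min(r,1)$. There is a polynomial $P^{\mf{c}}_{p,q,r}$ such that
\[
h_{p,q,r;\mu,\nu}=P^{\mf{c}}_{p,q,r}(\mu,\nu)
\]
at all lattice points of $\mf{c}$. It has degree exactly $4g-3+m+n$, and no terms of degree below $\ell_0-1$.
\end{theorem}
\begin{proof}
Recall that $\hh_q=\sum_{\kappa\vdash q}\pp_\kappa/\mf{z}_\kappa$ and $\ee_r=\sum_{\kappa\vdash r}(-1)^{r-\ell(\kappa)}\pp_\kappa/\mf{z}_\kappa$ \cite[I.2]{Mac}. So $\pp_1^p\hh_q\ee_r$ is a linear combination, independent of $d$, of the $\pp_\kappa$ with $\kappa\vdash b$ and $\ell_0\leq\ell(\kappa)\leq b$. Lemma~\ref{lem:basic}(a) and Theorem~\ref{thm:power} give a polynomial with all degrees between $\ell_0-1$ and $b-1+2g=4g-3+m+n$.

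Only the term $\pp_1^b/(q!\,r!)$ can reach the top degree, so it suffices to check that this degree is attained for $p=b$. Starting from a fixed $\sigma_1$, use $m-1$ transpositions to join its cycles one after another. Next, cut and rejoin the resulting $d$-cycle $g$ times. Each time there are $\sum_{k=1}^{d-1}k(d-k)^2=d^2(d^2-1)/12$ choices. Finally, cut off cycles of lengths $\nu_1,\dots,\nu_{n-1}$, with at least $\nu_j$ choices for the $j$-th cut. By \eqref{eq:count},
\[
h_{b,0,0;\mu,\nu}\ \geq\ \frac1{\mu_1\cdots\mu_m}\cdot\prod_{i=2}^m(\mu_1+\dots+\mu_{i-1})\mu_i\cdot\Big(\frac{d^2(d^2-1)}{12}\Big)^g\cdot\prod_{j=1}^{n-1}\nu_j .
\]
Along a ray in $\mf{c}$, the right-hand side grows like $d^{4g-3+m+n}$.
\end{proof}

\begin{remark}
For $q=r=0$, the lower bound is the bound $2g-3+m+n$ conjectured in \cite{GJV} and proved in \cite{Joh}. In all other cases it is at least $p$. The cases $q=b$ and $r=b$ are \cite[Theorem 4.1]{HKL}.
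\end{remark}

\subsection{The lowest degree, and an example}
\begin{proposition}
The component of degree $\ell_0-1$ of $P^{\mf{c}}_{p,q,r}$ is non-zero. In particular, the monotone and strictly monotone polynomials have non-zero constant terms.
\end{proposition}
\begin{proof}
Exactly one $\pp_\kappa$ of length $\ell=\ell_0$ occurs in $\pp_1^p\hh_q\ee_r$. By \eqref{eq:graded}, we need $[z^\kappa]\,U^{-1}\Phi_{s_0}/\Delta\neq0$. The even Taylor coefficients of $(z/2)/\sin(z/2)$ are positive, so every monomial of degree $2g$ occurs in $U^{-1}$ with sign $(-1)^g$. At a lattice point of $\mf{c}$, the polynomial $\Phi_{s_0}/\Delta$ is the part of $\mc{N}$ of degree $m+n-2$. It is therefore enough to show that $N_{\pp_{\kappa'}}>0$ whenever $|\kappa'|=m+n-2$.

Let $\gamma=(1\;2\,\cdots\,d)$, and let $\gamma_\mu$ be the cycle $(\mu_1,\ \mu_1+\mu_2,\ \dots,\ d)$. Then $\sigma_1=\gamma_\mu\gamma^{-1}$ and $\sigma_2=\gamma\gamma_\nu^{-1}$ have types $\mu$ and $\nu$, and $\sigma_2(\gamma_\nu\gamma_\mu^{-1})\sigma_1=\mathrm{id}$. The middle factor is a product of $m+n-2$ transpositions $(i\;d)$. So it occurs in $\mc{J}_d^{m+n-2}$, and hence in $\pp_{\kappa'}(\mc{J})$. All terms in \eqref{eq:count} are non-negative, which finishes the proof.
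\end{proof}

For example, if $m=n=1$ there are two positive compositions, and Theorem~\ref{thm:formula} becomes
\[
\mc{N}(z)=\frac{\varsigma(d(z_1+\dots+z_\ell))}{\varsigma(z_1+\dots+z_\ell)}\prod_{i=1}^\ell\frac{\varsigma(dz_i)}{\varsigma(z_i)} .
\]
Thus $N_{\pp_1^2}/\Pi=d(d^2-1)/12$ and $N_{\pp_2}/\Pi=(d^2-1)/6$. In genus one, the monotone number is $(d^2-1)(d+2)/24$ and the strictly monotone number is $(d^2-1)(d-2)/24$.

\section{Wall-crossing formulae}\label{sec:wall}
The wall-crossing formulae of \cite{HKL} concern a series with separate variables for each part of $\nu$. We first evaluate this series by Lemma~\ref{lem:cycle}, and then compare adjacent chambers.

\subsection{The refined generating series}
Following \cite{OP}, consider the weighted shifts $\mc{E}_k(z)\,\underline{x}=e^{z(x-k/2)}\,\underline{x-k}$. As operators on $V$, they satisfy
\begin{equation}\label{eq:product}
\mc{E}_k(z)\,\mc{E}_l(w)=e^{(kw-lz)/2}\,\mc{E}_{k+l}(z+w).
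\end{equation}
Let them act on $\bigwedge^LV$ by the Leibniz rule, and put
\begin{equation}\label{eq:correlator}
\Gamma_{\mu,\nu}(A_1,\dots,A_n)=\big(v_\emptyset,\ \mc{E}_{\mu_1}(0)\cdots\mc{E}_{\mu_m}(0)\,\mc{E}_{-\nu_1}(A_1)\cdots\mc{E}_{-\nu_n}(A_n)\,v_\emptyset\big).
\end{equation}
The partitions involved have at most $d$ rows. So $\Gamma_{\mu,\nu}$ does not depend on $L\geq d$, and it is the vacuum expectation used in \cite{HKL}.

\begin{definition}[{\cite[Definition 5.7]{HKL}}]
The \emph{refined triply mixed generating series} is
\[
\mc{H}_{\mu,\nu}=\frac{\Gamma_{\mu,\nu}(A_1,\dots,A_n)}{\Pi}\prod_{j=1}^n\bigg(\frac{\mc{S}(y_j)^{\nu_j-1}}{\mc{S}(z_j)^{\nu_j+1}}\sum_{v,w\geq0}\nu_j^{\overline{v}}\,\nu_j^{\underline{w}}\;t_j^vu_j^w\bigg),\qquad A_j=X\nu_j+y_j+z_j,
\]
where $k^{\overline{v}}$ and $k^{\underline{w}}$ are the rising and falling factorials.
\end{definition}

For $B\subset S$, let $A_B$ be the sum of the $A_j$ with index in $B$. Let $M_B$ be the composite on $V$ of the operators in \eqref{eq:correlator} with index in $B$, in the order in which they are written there. By \eqref{eq:product},
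\[
R_T:=\sum_{F\in\mc{P}^{\mf{c}}(T)}\sgn F\cdot M_{B_k}\cdots M_{B_1}=\rho_T\,\mc{E}_{\eps(T)}(A_T),
\]
where the scalar $\rho_T$ is a signed sum of exponentials of bilinear forms in $(\mu,\nu)$ and $A$, one for each $F$.

\begin{proposition}\label{prop:explicit}
At the lattice points of $\mf{c}$ we have $\Gamma_{\mu,\nu}=\rho_S/\varsigma(A_S)$ and
\[
h_{p,q,r;\mu,\nu}=p!\sum_{\substack{v,w\in\Z_{\geq0}^n\\|v|=q,\ |w|=r}}[X^p\,t^vy^v\,u^wz^w]\,\mc{H}_{\mu,\nu}.
\]
\end{proposition}
\begin{proof}
In the Leibniz expansion of \eqref{eq:correlator}, the map $\phi$ gives the wedge $\bigwedge_xM_{\phi^{-1}(x)}\underline{x}$. So the pair $(F,x)$ of Lemma~\ref{lem:cycle} contributes $\sgn F$ times the eigenvalue of $M_{B_k}\cdots M_{B_1}$ on $\underline{x}$. Taking $A_S>0$ and $L\to\infty$, we get $\Gamma_{\mu,\nu}=\rho_S\sum_{x<0}e^{A_Sx}$, which is the first formula.

For the second, consider $k\geq1$ consecutive integers $c$ with mean $\xi$. Their symmetric functions are
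\begin{equation}\label{eq:stirling}
\pp_1=k\xi,\qquad\hh_v=k^{\overline{v}}\,[y^v]\,\mc{S}(y)^{k-1}e^{\xi y},\qquad\ee_w=k^{\underline{w}}\,[z^w]\,\mc{S}(z)^{-k-1}e^{\xi z}.
\end{equation}
These classical identities (compare \cite{KLS}) follow by taking coefficients in
\[
\sum_{v\geq0}\frac{\hh_v\,y^{v+k-1}}{(v+k-1)!}=\frac{\varsigma(y)^{k-1}e^{\xi y}}{(k-1)!},\qquad\frac1{k!}\prod_c(s+c)=\Res_{z=0}\frac{e^{(\xi+s)z}\,dz}{\varsigma(z)^{k+1}} .
\]
In the first equation, both sides are the divided difference of $c\mapsto e^{cy}$ at the $k$ integers. For the second, use $e^z-1$ as the coordinate.

The term of $\phi$ in \eqref{eq:correlator} is $\sgn(\pi_\phi)\prod_je^{A_j\xi_j}$, where $\xi_j$ is the mean of the $\nu_j$ integers crossed by the $j$-th raising operator. Together these integers form the multiset in \eqref{eq:maps}. By \eqref{eq:stirling}, the stated extraction of coefficients turns this term into $1/\Pi$ times the term of $\phi$ in \eqref{eq:maps}, for $f=\pp_1^p\hh_q\ee_r$.
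\end{proof}

\begin{remark}
This recovers the explicit formulae of \cite[Proposition 2.15 and Theorem 3.1]{HKL}. The sum over commutation patterns which appears there is, by construction, $\varsigma(A_S)\Gamma_{\mu,\nu}$. Thus $\rho_S$ is a closed expression for the output of Johnson's algorithm.
\end{remark}

\subsection{Crossing a wall}
The expression $\rho_S/\varsigma(A_S)$ attached to $\mf{c}$ makes sense on all of $W$. As in the proof of Theorem~\ref{thm:power}, its Taylor coefficients are polynomials in $(\mu,\nu)$. We write $\mc{H}^{\mf{c}}_{\mu,\nu}$ for the refined series formed with this expression in place of $\Gamma_{\mu,\nu}$.

Let the chambers $\mf{c}_1$ and $\mf{c}_2$ share a facet in the wall $\delta=0$, where $\delta=\mu_I-\nu_J$ is positive on $\mf{c}_2$. We write $\mu^I$ for $(\mu_i)_{i\in I}$, and $\nu^J+\delta$ for $\nu^J$ with a last part $\delta$ appended.

\begin{theorem}[{\cite[Theorems 5.6 and 5.9]{HKL}}]
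At the lattice points of $\mf{c}_2$,
\[
\mc{H}^{\mf{c}_2}_{\mu,\nu}-\mc{H}^{\mf{c}_1}_{\mu,\nu}=\delta^2\,\frac{\varsigma(A_J+X\delta)\,\varsigma(A_{J^c})\,\varsigma(\delta A_{[n]})}{\varsigma(\delta(A_J+X\delta))\,\varsigma(\delta A_{J^c})\,\varsigma(A_{[n]})}\;\mc{H}_{\mu^I,\nu^J+\delta}\,\mc{H}_{\mu^{I^c}+\delta,\nu^{J^c}},
\]
where the variables $t,u,y,z$ of the new part of $\nu^J+\delta$ are set to zero. The monotone case is $X=u_j=z_j=0$, and the strictly monotone case is $X=t_j=y_j=0$.
\end{theorem}
\begin{proof}
Put $T=I\sqcup J$ and $T'=S\setminus T$. At a generic point of the common facet, $\eps(B)$ vanishes only for $B=\emptyset,T,T',S$. So every other $\eps(B)$ has the same sign on both chambers as at that point. Consequently:
\begin{itemize}
\item[$(\dagger)$] If $\emptyset\neq B\subsetneq T$, then $\eps(B\cup T')=\eps(B)-\delta$ has the sign of $\eps(B)$. If $\emptyset\neq B\subsetneq T'$, then $\eps(B\cup T)=\eps(B)+\delta$ has the sign of $\eps(B)$.
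\end{itemize}
In particular, the two smaller pairs of partitions lie in chambers. We index their parts by $T\cup\{*\}$ and $T'\cup\{*\}$, and claim that
\begin{equation}\label{eq:three}
R_S^{\mf{c}_2}-R_S^{\mf{c}_1}=[R_T,R_{T'}],\qquad R_{T\cup\{*\}}=[R_T,\mc{E}_{-\delta}(A_*)],\qquad R_{T'\cup\{*\}}=[\mc{E}_\delta(0),R_{T'}].
\end{equation}

A composition of $S$ which is positive for $\mf{c}_2$ but not for $\mf{c}_1$ has $T$ as a prefix. By $(\dagger)$, these are exactly the positive compositions of $T$ followed by positive compositions of $T'$. They contribute $-R_{T'}R_T$. Likewise, those which are positive only for $\mf{c}_1$ contribute $-R_TR_{T'}$. This gives the first identity.

A composition of $T\cup\{*\}$ arises from a unique composition $F$ of $T$ in one of three ways: by adding $*$ to a block $B_a$, by inserting $\{*\}$ just before a block $B_a$, or by appending $\{*\}$. By $(\dagger)$, it is positive exactly when $F$ is positive and $\{*\}$ is not the first block. Since $M_{B_a\cup\{*\}}=M_{B_a}\mc{E}_{-\delta}(A_*)$, the first two ways cancel for $a>1$. The remaining terms are $R_T\mc{E}_{-\delta}(A_*)-\mc{E}_{-\delta}(A_*)R_T$. The third identity is the mirror image: $M_{B_a\cup\{*\}}=\mc{E}_\delta(0)M_{B_a}$, the block $\{*\}$ may not come last, and for $a<k$ adding $*$ to $B_a$ cancels against inserting $\{*\}$ just after $B_a$.

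By \eqref{eq:product}, the identities \eqref{eq:three} say that
\[
\rho_S^{\mf{c}_2}-\rho_S^{\mf{c}_1}=\varsigma(\delta A_{[n]})\,\rho_T\rho_{T'},\qquad\rho_{T\cup\{*\}}=\varsigma(\delta(A_J+A_*))\,\rho_T,\qquad\rho_{T'\cup\{*\}}=\varsigma(\delta A_{J^c})\,\rho_{T'}.
\]
Eliminate $\rho_T$ and $\rho_{T'}$, set $A_*=X\delta$, and apply the first formula of Proposition~\ref{prop:explicit}. The factor $\delta^2$ appears because the parts of the two smaller pairs have product $\delta^2\Pi$.
\end{proof}

\section{Hypergeometric tau functions}\label{sec:tau}
The hypergeometric tau functions of \cite{HO} have the form
\[
\tau=\sum_\lambda\beta^{|\lambda|}\prod_{c\in\ct^\lambda}\frac{\prod_i(1+cw_i)}{\prod_j(1-cz_j)}\;s_\lambda(\mathbf{t})\,s_\lambda(\tilde{\mathbf{t}}).
\]
The coefficient of $\beta^d\prod w_i^{k_i}\prod z_j^{l_j}\,\pp_\mu(\mathbf{t})\pp_\nu(\tilde{\mathbf{t}})$ is $N_f/(\mf{z}_\mu\mf{z}_\nu)$, where $f=\prod\ee_{k_i}\prod\hh_{l_j}$. Labelling the parts multiplies it by $|\Aut\mu|\,|\Aut\nu|$ and gives $N_f/\Pi$. We expand $f$ in power sums and apply Lemma~\ref{lem:basic}(c) and Theorem~\ref{thm:power}. This yields \cite[Proposition 6.1]{HKL} in the following form.

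\begin{proposition}
Except when $f=1$ and $m=n=1$, each labelled coefficient of $\tau$ is a polynomial in $(\mu,\nu)$ on every chamber. It is computed by Theorem~\ref{thm:formula}.
\end{proposition}

\end{document}
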